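\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf On the rigidity of orbifold elliptic genus}
\vskip 7mm

\noindent{\bf 0\quad Introduction.}
\vspace{.1in}

The rigidity of elliptic genus under circle actions was predicted by
Witten \cite{W} from quantum field theory. For manifolds it was proved
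by Taubes \cite{T}, Bott and Taubes \cite{BT}, Hirzebruch \cite{Hi} and
Krichever \cite{Kr}. Liu (\cite{L1}, \cite{L2}) then derived it from
modular invariance, and his argument is regarded as the simplest one
(cf.\ \cite{Wa}). Dong, Liu and Ma extended the orbifold elliptic genus
of Borisov and Libgober \cite{BL} to all compact almost complex
orbifolds $X$, twisted it by a bundle $W$, and used Liu's method to
obtain a rigidity and vanishing theorem \cite[Theorem 3.1]{DLM}.
Hattori \cite{Ha} applied the same method to $W=TX$. In this method one
computes the transform of the genus under each element of $SL_2(\bZ)$,
identifies it with the index of a new series of twisted Dirac operators,
and shows that this series is holomorphic in two variables $(t,\tau)$
near real $t$.

In this paper a single elementary lemma takes the place of these three
steps. It says that a fixed point sum built from \emph{any} functions of
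period $\omega$, regular apart from the usual pole, has no pole on the
line $\bR\omega$. For each primitive lattice vector $\omega$, a Gaussian
factor makes the theta function $\omega$-periodic, and the hypothesis of
the theorem allows us to insert that factor. Thus $\tau$ stays fixed, no
modular transformation law is used, and no transformed genus has to be
constructed. We need only the Lefschetz formula for orbifolds, and the
zeros and quasi-periodicity of the theta function.

Several ingredients are borrowed. Cancelling poles by comparison with a
character goes back to Atiyah and Hirzebruch \cite{AH} (see \cite{BT},
\cite{DJ} for elliptic genus). Choosing a basis of the lattice adapted
to a given pole is Liu's idea, as is deducing vanishing from a negative
index. The corresponding permutation of commuting pairs is used in
\cite{DLM}. The Gaussian factor is the classical one relating sigma
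functions to theta functions.

The statement in \cite{DLM} needs one correction. Its hypothesis is
$c_1(W)=0 \bmod N$ in $H^*(P,\bZ)$, where $X=P/G$, and this is used to
take an $N$-th root of $\det W$ as an orbifold line bundle. Hattori
questioned the hypothesis on $c_1$, and proved rigidity for $W=TX$ when
the local groups act trivially on the root \cite[Theorem 3.3]{Ha}. We
show by an example that both parts of the printed statement can fail,
even when an orbifold root exists. We prove both parts for general $W$
and for every orbifold root, with each twisted sector weighted by a root
of unity which records the action of the local groups. When that action
is trivial the weights are $1$, and the conclusion is exactly that of
\cite{DLM}.

The paper has three sections. In Section 1 we recall the equivariant
index theorem and prove the lemma on periodic functions. In Section 2
we define the genus and prove the theorem. Section 3 contains the
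example.

\section{\normalsize Equivariant index theorem and periodic functions}

We write $e(u)=e^{2\pi iu}$. All bundles are complex orbifold bundles,
and all actions preserve the complex structures.

Let $Y$ be a compact almost complex orbifold with an $S^1$-action, and
let $(G_p,\widetilde U_p)$ be a chart centered at $p\in Y$. We do not
require $G_p$ to act effectively. After passing to a finite cover of
$S^1$, we may assume that at the fixed points the circle acts on the
charts, and on the bundles considered, and commutes with $G_p$
(cf.\ \cite[\S4]{Ha}).

Let $\widetilde Y^{S^1}$ be the orbifold of pairs $(p,g)$ with
$p\in Y^{S^1}$ and $g\in G_p$, up to conjugation. Its charts are
$\bigl(G_p,\coprod_g(\widetilde U_p^{g})^{S^1}\bigr)$, and an integral
over such a chart is divided by $|G_p|$. On each component of
$\widetilde Y^{S^1}$, an equivariant bundle $E$ splits into joint
eigenbundles of $g$ and $S^1$, which we split formally into lines. On
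the $j$-th line, let $2\pi i x_j$ be the Chern root, $v_j\in\bZ$ the
weight of $S^1$, and $e(\la_j(g))$ the eigenvalue of $g$, where
$0\le\la_j(g)<1$. The Euler class of $\widetilde Y^{S^1}$ is
$\Eul=\prod 2\pi i x_j$, the product being over the lines of $TY$ with
$\la_j(g)=v_j=0$.

Let $D^Y$ be the Spin$^c$ Dirac operator. We use the following form of
the Lefschetz formula (\cite{V}, \cite[Theorem 14.1]{Du}; see also
\cite[\S4]{Ha}).

\begin{thm}\label{lef}
For irrational $t\in\bR$, with $u_j=x_j+\la_j(g)+tv_j$,
\begin{equation}
\ind_{e(t)}(D^Y\otimes E)=\int_{\widetilde Y^{S^1}}\Eul\cdot
\frac{\sum_{E}e(u_j)}{\prod_{TY}\bigl(1-e(-u_j)\bigr)} .
\end{equation}
\end{thm}

Here and below, $\Eul$ is first cancelled against the factors of the
denominator which vanish at $x=0$. The integrand is then a power series
in the Chern roots.

Now fix $\omega\in\bC\setminus\{0\}$. For a function $f$, put
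\[
f[E]=\prod_E f\bigl(x_j+\omega\la_j(g)+tv_j\bigr).
\]

\begin{lemma}\label{per}
Let $E_1,\dots,E_s$ be equivariant bundles on $Y$, and let
$f_0,\dots,f_s$ be meromorphic functions on $\bC$ of period $\omega$.
Assume that they have no poles on $\bR\omega$, except that $f_0$ may
have simple poles at $\bZ\omega$. Then the meromorphic function
\[
I(t)=\int_{\widetilde Y^{S^1}}\Eul\cdot f_0[TY]\,f_1[E_1]\cdots f_s[E_s]
\]
has no pole on $\bR\omega$.
\end{lemma}

\noindent{\it Proof}: Since $\Eul$ has top degree, only the part of
$f_0[TY]\cdots f_s[E_s]$ which is homogeneous of degree $0$ in the
$x_j$ contributes. So we may replace each $x_j$ by $\omega x_j$ in this
product. After rescaling $t$ and the $f_i$, we may therefore assume
$\omega=1$. The functions
\begin{equation}\label{fs}
(1-e(-u))f_0(u),\quad f_1(u),\quad\dots,\quad f_s(u)
\end{equation}
are then $1$-periodic and holomorphic in a strip around $\bR$.

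Suppose first that they are trigonometric polynomials. If $f$ is a
trigonometric polynomial, then $f[E]$ is a symmetric Laurent polynomial
in the $e(u_j)$. It is thus a linear combination of the equivariant
Chern characters of tensor products of the bundles $\Lambda^kE$ and
$\det E^*$. By Theorem \ref{lef}, $I(t)$ is a finite linear combination
of characters of $S^1$, so it is entire.

In general, approximate the functions (\ref{fs}) by the partial sums of
their Fourier series. These converge, with all derivatives, locally
uniformly in the strip. Now $I(t)$ is a polynomial in finitely many
Taylor coefficients of the functions (\ref{fs}) at the points
$\la_j(g)+tv_j$, and the coefficients of this polynomial are fixed
meromorphic functions of $t$. Hence, on a small circle around any
$t_0\in\bR$, the function $I$ is a uniform limit of entire functions.
Its Laurent coefficients of negative order at $t_0$ are therefore zero.
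\hfill$\blacksquare$

\section{\normalsize Rigidity for almost complex orbifolds}

Let $X$ be a compact almost complex orbifold with $\dim_{\bC}X=l$, and
let $W$ be a proper orbifold bundle of rank $m$ on $X$. Assume that
$S^1$ acts on $X$ and on $W$.

The sectors $X_i$ are the components of the orbifold of pairs $(p,h)$
with $p\in X$ and $h\in G_p$, up to conjugation. On $X_i$ we have
$TX=\bigoplus T_\la$ and $W=\bigoplus W_\la$, where $0\le\la<1$ and $h$
acts on $T_\la$ and $W_\la$ by $e(\la)$. In particular $T_0=TX_i$. Set
$F(X_i,W)=\sum_\la\la\dim W_\la$. Let $q=e(\tau)$ with
$\operatorname{Im}\tau>0$, and let $y=e(z)$. Fractional powers mean
$q^a=e(a\tau)$ and $y^a=e(az)$. Put
\[
\Theta_i=\bigotimes_{\la}\bigotimes_{k\ge1}
\Lambda_{-y^{-1}q^{k-1+\la}}W_\la^*\otimes
\Lambda_{-yq^{k-\la}}W_\la\otimes
\Sym_{q^{k-1+\la}}T_\la^*\otimes\Sym_{q^{k-\la}}T_\la ,
\]
where $\Lambda_a$ and $\Sym_a$ are the total exterior and symmetric
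powers, and the factor $\Sym_{q^0}T_0^*$ is omitted. If $L$ is an
orbifold line bundle on $X$, let $\chi(h)$ be the scalar by which
$h\in G_p$ acts on its fiber. This has a constant value $\chi_i$ on
$X_i$.

\begin{defn}
The equivariant orbifold elliptic genus of $(X,W,L)$ is
\begin{equation}\label{genus}
F^L_\gamma(y,q,W)=y^{m/2}\sum_i\chi_i\,y^{-F(X_i,W)}
\ind_\gamma(D^{X_i}\otimes\Theta_i),\qquad\gamma\in S^1 .
\end{equation}
\end{defn}

Without the factors $\chi_i$ this is the genus $F_\gamma(y,q,W)$ of
\cite{DLM}.

Let $Z=\coprod_i\widetilde X_i^{S^1}$. This is the orbifold of triples
$(p,g,h)$, where $p\in X^{S^1}$ and $g,h\in G_p$ commute. Its charts are
$\bigl(G_p,\coprod_{gh=hg}(\widetilde U_p^{g,h})^{S^1}\bigr)$. On $Z$,
split $W\oplus TX$ formally into $m+l$ joint eigenlines of $g$, $h$ and
$S^1$, with those of $W$ first. As in Section 1 we obtain vectors $x$,
$v$ and $\la(s)$ with $m+l$ entries, where $s$ is any word in $g$ and
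$h$. For such vectors write
\[
\ip{u}{u'}=\sum_{j\le m}u_ju'_j-\sum_{j>m}u_ju'_j,\qquad
\sigma(u)=\sum_{j\le m}u_j,\qquad \one=(1,\dots,1),
\]
and set
\[
\xi=x+\la(g)-\tau\la(h)+tv .
\]
The conditions imposed in \cite{DLM} on the Pontrjagin and Chern classes
of $W-TX$ are that, for some integer $n$,
\begin{equation}\label{hyp}
\ip\xi\xi=nt^2,\qquad\ip\xi\one=0\qquad\text{in }H^*(Z,\bC)[\tau,t].
\end{equation}
They hold with $n=0$ when $W=TX$.

\begin{thm}\label{main}
Assume (\ref{hyp}). Let $z=r/N$ with integers $r$ and $N\ge1$, and let
$L$ be an orbifold line bundle with $L^N\simeq(\det W)^r$.

i) If $n=0$, then $F^L_\gamma(y,q,W)$ does not depend on $\gamma\in S^1$.

ii) If $n<0$, then $F^L_\gamma(y,q,W)$ vanishes identically.
\end{thm}

Note that if $\det W\simeq K^N$, we may take $L=K^r$, so the theorem
applies to every $N$-th root of unity $y$. If $K$ is a line bundle on
the underlying space, that is, if $c_1(W)=0\bmod N$ in $H^2(X,\bZ)$,
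then all $\chi_i=1$, and i) and ii) hold for $F_\gamma(y,q,W)$ itself.
If a positive power of $\det W$ is trivial, as in the Calabi-Yau case,
we may take $L$ trivial for every rational $z$. Since each
$q$-coefficient is entire in $z$, i) and ii) then hold for
$F_\gamma(y,q,W)$ and all $z\in\bC$.

\vspace{.1in}
\noindent{\it Proof}: Passing to the $M$-fold cover of $S^1$ replaces
$t$ by $Mt$ and $n$ by $M^2n$, so it is harmless. The $N$-th power map
$L\to(\det W)^r$ is an $N$-fold covering off the zero section. Hence,
after passing to the $N$-fold cover, the action lifts to $L$. On $Z$,
the Chern root of $L$ is then $2\pi i\,z\sigma(x)$, and its weight is
$z\sigma(v)\in\bZ$.

For words $s,s'$ in $g,h$, pull (\ref{hyp}) back by the map
$(p,g,h)\mapsto(p,s',s)$. Comparing the coefficients of $\tau$ and $t$
in each cohomological degree, we find
\begin{equation}\label{orth}
\la(s)\perp x,\ v,\ \one,\ \la(s');\qquad
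v\perp x,\ \one;\qquad\ip vv=n .
\end{equation}

We use the theta function in the form
\[
\vartheta(u)=\prod_{k\ge1}\bigl(1-q^{k-1}e(-u)\bigr)\bigl(1-q^ke(u)\bigr).
\]
It is entire, and its zeros are simple and form the lattice
$\bZ+\bZ\tau$. The product shows that $\vartheta(u+1)=\vartheta(u)$ and
$\vartheta(u+\tau)=-e(-u-\tau)\vartheta(u)$. Hence
\begin{equation}\label{quasi}
\vartheta(u+k\tau+k')=
e\bigl(-ku-\tfrac12k^2\tau+\tfrac12k(1-\tau)\bigr)\vartheta(u),
\qquad k,k'\in\bZ .
\end{equation}
For a vector $u$ put
$\Phi(u)=\prod_{j\le m}\vartheta(u_j+z)\big/\prod_{j>m}\vartheta(u_j)$.
If $k,k'$ are integer vectors with $k\perp\one$, then (\ref{quasi})
gives
\begin{equation}\label{shift}
\Phi(u+\tau k+k')=
e\bigl(-\ip ku-\tfrac12\tau\ip kk-z\sigma(k)\bigr)\Phi(u).
\end{equation}

Apply Theorem \ref{lef} to each coefficient of $\Theta_i$. Its
denominator supplies the factor omitted from $\Theta_i$. So for
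irrational real $t$, the series $y^{-m/2}F^L_{e(t)}(y,q,W)$ is the
expansion, convergent for $|q|<1$, of
\begin{equation}\label{fix}
\cF(t)=\int_Z\Eul\cdot\chi(h)\,e\bigl(-z\sigma(\la(h))\bigr)\,\Phi(\xi).
\end{equation}
From now on $\tau$ is fixed. The function $\cF$ is meromorphic on $\bC$,
and its poles lie in $\bQ+\bQ\tau$. By (\ref{orth}), (\ref{shift}) and
$z\sigma(v)\in\bZ$,
\begin{equation}\label{ell}
\cF(t+1)=\cF(t),\qquad\cF(t+\tau)=e(-nt-n\tau/2)\,\cF(t).
\end{equation}

It is enough to show that $\cF$ is entire. Indeed, for $n=0$ it is then
constant by Liouville's theorem. For $n<0$ it is zero, since by the
argument principle a nonzero entire solution of (\ref{ell}) has $n$
zeros in a period parallelogram.

Every point of $\bQ+\bQ\tau$ lies on a line $\bR\omega$, where
$\omega=c\tau+d$ with $c,d$ coprime integers. Choose integers $a,b$ with
$ad-bc=1$, and put $\omega'=a\tau+b$. Then $\omega,\omega'$ is a basis
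of $\bZ+\bZ\tau$, and $a\omega-c\omega'=1$. We will bring (\ref{fix})
into the form of Lemma \ref{per}.

First substitute $(g',h')=(g^dh^{-b},g^{-c}h^a)$ for $(g,h)$ in the
integrand. This permutes the commuting pairs in each chart and
preserves their fixed sets, so the integral does not change. Put
\[
\beta=a\la(h)-c\la(g),\qquad\eta=x+\omega\la(g)-\omega'\la(h)+tv .
\]
The substitution turns $\xi$ into $\eta+\tau k+k'$, where
$k=\beta-\la(h')$ and $k'=\la(g')-d\la(g)+b\la(h)$ are integer vectors.
By (\ref{orth}), $k$ is orthogonal to $\one$, to $\eta$ and to itself.
So (\ref{shift}) gives
\begin{equation}\label{relabel}
\cF(t)=\int_Z\Eul\cdot\chi(g)^{-c}\chi(h)^a\,
e\bigl(-z\sigma(\beta)\bigr)\,\Phi(\eta).
\end{equation}

Next consider
\[
\psi(u)=e\Bigl(\frac{cu^2}{2\omega}+\kappa u\Bigr)\vartheta(u).
\]
By (\ref{quasi}), $\psi(u+\omega)/\psi(u)$ is $e(\kappa\omega)$ times a
nonzero constant independent of $\kappa$. Choose $\kappa$ so that $\psi$
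has period $\omega$, and define $\Psi$ as we defined $\Phi$, with $\psi$
in place of $\vartheta$. Then
\[
\Psi(u)=e\Bigl(\frac c{2\omega}\bigl(\ip uu+2z\sigma(u)+mz^2\bigr)
+\kappa\bigl(\ip u\one+mz\bigr)\Bigr)\Phi(u).
\]
By (\ref{orth}), $\ip\eta\eta=nt^2$ and $\ip\eta\one=0$. Also
$\omega\beta+c\eta=\la(h)+c(x+tv)$. Hence (\ref{relabel}) becomes, with
a constant $C$,
\begin{multline}\label{final}
\cF(t)=C\,e\Bigl(-\frac{cnt^2}{2\omega}\Bigr)
\sum_i\chi_i^a\,e\Bigl(-\frac{zF(X_i,W)}{\omega}\Bigr)\\
\times\int_{\widetilde X_i^{S^1}}\Eul\cdot
\chi(g)^{-c}\,e\Bigl(-\frac{cz\,\sigma(x+tv)}{\omega}\Bigr)\Psi(\eta).
\end{multline}
In the notation of Section 1, with $Y=X_i$, the last integrand is $\Eul$
times the product of the classes $f[E]$ for the following bundles and
functions:
\[
\begin{array}{c|ccc}
E& L& W_\la& T_\la\\ \hline
f(u)& e(-cu/\omega)&\psi(u-\la\omega'+z)&1/\psi(u-\la\omega')
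\end{array}
\]
All these functions have period $\omega$, and the first two are entire.
The zeros of $\psi$ are simple and form the lattice
$\bZ\omega+\bZ\omega'$. So for $0<\la<1$ the third function has no pole
on $\bR\omega$. For $\la=0$, where $T_0=TX_i$, its poles on that line
are simple and lie in $\bZ\omega$. By Lemma \ref{per}, no integral in
(\ref{final}) has a pole on $\bR\omega$. Thus $\cF$ is entire.
\hfill$\blacksquare$

\section{\normalsize Elliptic genus for a weighted projective plane}

In this section we show that the factors $\chi_i$ cannot be dropped
from either part of Theorem \ref{main}.

Let $X=\mathbf P(1,1,2)=P/G$, where $P=S^5$ and $G=S^1$. Let
$\gamma\in S^1$ act by $[z_0,z_1,z_2]\mapsto[z_0,\gamma^2z_1,z_2]$. The
Euler sequence gives, equivariantly,
\[
TX\oplus\bC\simeq\cO(1)\oplus\gamma^2\cO(1)\oplus\cO(2).
\]
Take $N=4$ and $z=1/4$, so that $y=i$. Both bundles $W$ below have
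$\det W\simeq\cO(1)^4$. They also satisfy $c_1(W)=0$ in $H^2(P,\bZ)$,
since this group is zero.

First let $W=TX$, so that $n=0$. The only twisted sector is the point
$[0,0,1]$, with group $\bZ/2$ and shift $F(X_i,W)=1$. At $\gamma=1$, the
coefficient of $q^0$ in $F_\gamma(y,q,TX)$ is therefore
\begin{equation}\label{const}
y\bigl((1+y^{-1}+y^{-2})+y^{-1}\bigr)=2 .
\end{equation}
The fixed set consists of the line $z_1=0$, with weights $(0,2)$, and
the point $[0,1,0]$, with weights $(-2,-4)$. So $e(-z\sigma(v))=-1$ on
all of $Z$. By (\ref{shift}), the function (\ref{fix}), with $\chi$
omitted, changes sign under $t\mapsto t+\tau$. If $F_\gamma(y,q,TX)$
were independent of $\gamma$, it would be zero, contrary to
(\ref{const}).

Now let $W=\gamma\cO(1)\oplus\gamma\cO(1)\oplus\cO(2)$. Write $\zeta$
for the quantity $x+\la(g)-\tau\la(h)+tv$ of the line bundle $\cO(1)$.
Then $\ip\xi\one=0$ and
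\[
\ip\xi\xi=2(\zeta+t)^2-\zeta^2-(\zeta+2t)^2=-2t^2,
\]
so (\ref{hyp}) holds with $n=-2$. If we forget the action,
$W\simeq TX\oplus\bC$. Hence at $\gamma=1$ the coefficient of $q^0$ in
$F_\gamma(y,q,W)$ is $2y^{1/2}(1-y^{-1})\ne0$.

For $L=\cO(1)$ the twisted sector has $\chi_i=-1$. This replaces
(\ref{const}) by $y+y^{-1}=0$, in agreement with Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AH} M. F. Atiyah and F. Hirzebruch, Spin-manifolds and group
actions, in {\it Essays on Topology and Related Topics}, Springer, 1970,
18--28.

\bibitem{BL} L. Borisov and A. Libgober, Elliptic genera of singular
varieties, {\it Duke Math. J.} 116 (2003), 319--351.

\bibitem{BT} R. Bott and C. Taubes, On the rigidity theorems of Witten,
{\it J. Amer. Math. Soc.} 2 (1989), 137--186.

\bibitem{DJ} A. Dessai and R. Jung, On the rigidity theorem for elliptic
genera, {\it Trans. Amer. Math. Soc.} 350 (1998), 4195--4220.

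\bibitem{DLM} C. Dong, K. Liu and X. Ma, On orbifold elliptic genus,
arXiv:math/0109005; {\it Contemp. Math.} 310 (2002). Statements and
numbering are quoted from the arXiv version.

\bibitem{Du} J. J. Duistermaat, {\it The Heat Kernel Lefschetz Fixed
Point Formula for the Spin-c Dirac Operator}, Birkh\"auser, 1996.

\bibitem{Ha} A. Hattori, Orbifold elliptic genera and rigidity,
{\it J. Math. Soc. Japan} 58 (2006), 419--452; arXiv:math/0501391.

\bibitem{Hi} F. Hirzebruch, Elliptic genera of level $N$ for complex
manifolds, in {\it Differential Geometrical Methods in Theoretical
Physics}, Kluwer, 1988, 37--63.

\bibitem{Kr} I. M. Krichever, Generalized elliptic genera and
Baker-Akhiezer functions, {\it Math. Notes} 47 (1990), 132--142.

\bibitem{L1} K. Liu, On elliptic genera and theta-functions,
{\it Topology} 35 (1996), 617--640.

\bibitem{L2} K. Liu, On modular invariance and rigidity theorems,
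{\it J. Differential Geom.} 41 (1995), 343--396.

\bibitem{T} C. Taubes, $S^1$ actions and elliptic genera,
{\it Comm. Math. Phys.} 122 (1989), 455--526.

\bibitem{V} M. Vergne, Equivariant index formulas for orbifolds,
{\it Duke Math. J.} 82 (1996), 637--652.

\bibitem{Wa} R. Waelder, Rigidity of differential operators and Chern
numbers of singular varieties, arXiv:0902.4518.

\bibitem{W} E. Witten, The index of the Dirac operator in loop space, in
{\it Elliptic Curves and Modular Forms in Algebraic Topology}, Lecture
Notes in Math. 1326, Springer, 1988, 161--181.

\end{thebibliography}

\end{document}
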